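\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\whp}{\textbf{whp}}

\begin{document}

\title{Disjoint cliques are asymptotically the hardest graphs to color from random lists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
Consider an $n$-vertex graph $G$ with all degrees at most $\Delta$, and let each vertex independently draw a uniformly random list of $k$ colors from a set of $\sigma$ colors. For arbitrary functions $\Delta(n)$ and $\sigma(n)$, we determine up to a factor $1+o(1)$ how large $k=k(n)\to\infty$ must be for every such $G$ to be properly colorable from its lists with probability tending to $1$. The answer is always that for a disjoint union of copies of $K_{\Delta+1}$. If $\sigma=\Delta+s$ and $\sigma s=\omega(\log n)$, it is the smaller of $\Delta$ and
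\[
\max\left\{\log\frac{\sigma}{s}+\frac1s\log\frac n\Delta,\ \sqrt{\frac{\log n}{\log(\sigma/\sqrt{\log n})}}\right\}.
\]
This gives the full asymptotic trade-off between the number of colors and the list size in palette sparsification, and it contains the theorems of Assadi, Chen and Khanna and of Kahn and Kenney for $\Delta+1$ colors, and of Alon and Assadi for $(1+\eps)\Delta$ colors. The proof compares a recoloring procedure with a random walk on $G$. It needs no sparse--dense decomposition and also applies to correspondence coloring.

\section{Introduction}

A \emph{list assignment} $L$ for a graph $G$ specifies a set $L(v)$ of colors for each vertex $v$. An \emph{$L$-coloring} is a proper coloring that gives each $v$ a color from $L(v)$, and $G$ is \emph{$L$-colorable} if it has one. These notions go back to Vizing \cite{Vizing} and to Erd\H os, Rubin and Taylor \cite{ERT}.

Let $\CC=\{1,\dots,\sigma\}$. In a \emph{random $(k,\CC)$-list assignment} the lists are independent and uniformly distributed $k$-subsets of $\CC$. This model is due to Krivelevich and Nachmias \cite{KN1,KN2}. Casselgren \cite{Cas} studied the basic extremal question about it: for which $n$, $\Delta$, $k$ and $\sigma$ is \emph{every} graph with $n$ vertices and maximum degree at most $\Delta$ colorable from such lists with high probability?\footnote{That is, with probability tending to $1$ as $n\to\infty$; we write \whp. The parameters $\Delta$, $k$ and $\sigma$ are functions of $n$ with $1\le\Delta<n$ and $k\le\sigma$. Logarithms are natural.} For fixed $k$ he conjectured the following theorem and proved the case $k=2$. Hefetz and Krivelevich proved it for $k\ge3$, and showed that in this case $\sigma\ge3k^2\Delta$ can replace $\sigma=\omega(\Delta)$.

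\begin{theorem}\label{th:fixed}\cite{Cas,HK}
Fix $k\ge2$. If $\sigma=\omega(n^{1/k^2}\Delta^{1/k})$ and $\sigma=\omega(\Delta)$, then every $n$-vertex graph of maximum degree at most $\Delta$ is \whp{} colorable from a random $(k,\CC)$-list assignment.
\end{theorem}

The paper \cite{Cas} also gives several sufficient conditions for growing $k$. That case has since become known as \emph{palette sparsification}. Assadi, Chen and Khanna \cite{ACK} showed that $k=O(\log n)$ suffices when $\sigma=\Delta+1$, and derived sublinear coloring algorithms from this; another proof is in \cite{AK}. Kahn and Kenney found the optimal constant, and Alon and Assadi showed that shorter lists suffice if there are more colors.

\begin{theorem}\label{th:known}
Fix $0<\eps<1/2$. Every $n$-vertex graph of maximum degree at most $\Delta$ is \whp{} colorable from a random $(k,\CC)$-list assignment if
\begin{itemize}
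\item[(i)] \cite{KK1,KK2} $\sigma=\Delta+1$ and $k\ge(1+\eps)\log n$, or
\item[(ii)] \cite{AA} $\sigma=\lceil(1+\eps)\Delta\rceil$ and $k\ge A\eps^{-3/2}\sqrt{\log n}$, where $A$ is an absolute constant.
\end{itemize}
\end{theorem}

The lower bounds accompanying these results all come from disjoint cliques. Let $H(n,\Delta)$ be the $n$-vertex graph consisting of $\lfloor n/(\Delta+1)\rfloor$ disjoint copies of $K_{\Delta+1}$ and isolated vertices. Our main result is that this graph is asymptotically extremal, with no restriction on $\Delta$ or $\sigma$.

\begin{theorem}\label{th:main}
Fix $\xi>0$. Suppose that $H(n,\Delta)$ is colorable from a random $(k_0,\CC)$-list assignment with probability bounded away from $0$, where $k_0=k_0(n)$. If $k\ge(1+\xi)k_0$ and $k\to\infty$, then every $n$-vertex graph of maximum degree at most $\Delta$ is \whp{} colorable from a random $(k,\CC)$-list assignment.
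\end{theorem}

We also locate the threshold. Throughout, $s=\sigma-\Delta\ge1$, $\Lambda=\log n$, and
\[
\ell=\log\frac{\sigma}{\sqrt\Lambda},\qquad
\kappa_1=\log\frac\sigma s+\frac1s\log\frac n\Delta,\qquad
\kappa_2=\sqrt{\Lambda/\ell}\quad(\text{if }\ell>0).
\]

\begin{theorem}\label{th:explicit}
Fix $\xi>0$, suppose that $\sigma s=\omega(\log n)$ and $k\to\infty$, and put $\kappa=\min\{\Delta,\max\{\kappa_1,\kappa_2\}\}$.
\begin{itemize}
\item[(i)] If $k\ge(1+\xi)\kappa$, then every $n$-vertex graph of maximum degree at most $\Delta$ is \whp{} colorable from a random $(k,\CC)$-list assignment.
\item[(ii)] If $k\le(1-\xi)\kappa$, then \whp{} $H(n,\Delta)$ is not colorable from such lists.
\end{itemize}
\end{theorem}

The term $\kappa_1$ reflects a copy of $K_{\Delta+1}$ whose lists jointly miss $s$ colors, and $\kappa_2$ a copy of $K_{k+1}$ whose lists coincide. For example, if $\Delta=n^a$ with $0<a<1$, then the threshold is asymptotically $(a+(1-a)/s)\log n$ for fixed $s$, and $(a-b)\log n$ for $s=n^b$ with $0<b<a$. If $\sigma=\lceil(1+\eps)\Delta\rceil$ and $\omega(\sqrt{\log n})=\Delta=n^{o(1)}$, it is asymptotic to $\kappa_2$. So in this range it is $o(\sqrt{\log n})$ and, to first order, independent of $\eps$. We do not know whether the factor $1+\xi$ in Theorem \ref{th:main} can be dropped, and our results do not cover bounded $k$.

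We prove Theorems \ref{th:main} and \ref{th:explicit}(i) for \emph{correspondence coloring} \cite{DP}. Call an element of $V(G)\times\CC$ a \emph{pair}. For each edge $uv$, an arbitrary matching between $\{u\}\times\CC$ and $\{v\}\times\CC$ is fixed before the lists are drawn. Matched pairs \emph{conflict}, and a coloring is proper if no two of its pairs conflict. Ordinary coloring is the case where $(u,c)$ is matched with $(v,c)$. The model of \cite{KK2}, where each vertex samples from its own set of $\sigma$ colors, is another special case.

Earlier proofs for $\sigma=\Delta+1$ split the graph into a sparse part and near-cliques. We instead insert the vertices one by one. An uncolored vertex that fails to sample a free color takes the color of a neighbor, which becomes uncolored in turn. A color used on several neighbors would make this process branch, but each repetition also leaves one more color free. Lemma \ref{lem:step} shows that the gain outweighs the loss, so that the process is dominated by a single killed random walk. The symmetry of this walk lets us bound the number of samples used in any neighborhood by essentially the coupon collector's time for a clique.

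Several ingredients have precedents. Insertion by random evictions comes from cuckoo hashing \cite{FPSS}, and an uncolored vertex is moved along a path in \cite{PS}. Coupon collector bounds for the total number of random recolorings appear in \cite{CdS,BLM}. The extra free colors provided by a random vertex order are used in \cite{AY}, for lists of unequal sizes. Treating small clusters of exceptional vertices separately is an idea of Beck \cite{Beck}, and the priority rule of Section 4 resembles Robin Hood hashing \cite{CLM}.

Sections 2 and 3 treat the case $\sigma=\omega(\sqrt{\log n})$, and Section 4 the case $\sigma=\Theta(\sqrt{\log n})$. In Section 5 we analyze $H(n,\Delta)$ and deduce Theorems \ref{th:main} and \ref{th:explicit}.

\section{Color sets of size $\omega(\sqrt{\log n})$}

From now on $G$ has vertex set $V$ of size $n$ and maximum degree at most $\Delta$, and $L$ is a random $(k,\CC)$-list assignment for $G$. We write $N(v)$ and $N[v]$ for open and closed neighborhoods, so $|N[v]|\le\sigma$. All estimates are for large $n$, and implied constants may depend on any fixed parameter. Let
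\[
\phi(x)=\sigma\log\frac{\sigma}{\sigma-x}\qquad(0\le x<\sigma).
\]
This is roughly the number of independent samples from $\CC$ needed to see $x$ colors. The function $\phi$ is convex, and $x\le\phi(x)\le x/(1-x/\sigma)$.

\begin{proposition}\label{prop:main}
Fix $0<\eps\le1/100$ and put $t=\phi((1-3\eps)k)$. If $k\to\infty$, $\ell\to\infty$, $\kappa_1\le(1-20\eps)t$ and $\kappa_2^2\le(1-20\eps)k^2$, then \whp{} $G$ is $L$-colorable.
\end{proposition}

We begin with two reductions. If $n<\sigma$, add isolated vertices until $n=\sigma$; afterwards $\ell\sim\Lambda$. Next, if $s>s'=\lceil\sigma/\min\{k,\ell\}\rceil$, increase the degree bound $\Delta$ until $s=s'$; afterwards $\log(\sigma/s)\le\log k$ and $\Lambda/s\le\ell^{3/2}e^{-\ell}\kappa_2=o(k)$. In Sections 2 and 3 we may therefore assume that $n\ge\sigma$, $s=o(\sigma)$ and
\begin{equation}\label{eq:hyp}
s\log\frac\sigma s+\log\frac n\sigma\le(1-20\eps)ts,\qquad \Lambda\le(1-20\eps)k^2\ell .
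\end{equation}
As $s\log(\sigma/s)\ge\log\sigma$, it follows that
\begin{equation}\label{eq:cons}
\Lambda\le ts,\qquad \sigma\le se^t,\qquad \Lambda/k\le\sigma\sqrt\ell\,e^{-\ell}.
\end{equation}
Note also that $k/2\le t\le k/\eps$.

We use two standard tail bounds. Let $X_1,X_2,\ldots$ be a finite adapted sequence with values in $[0,d]$, and let $\mu_i$ be the conditional expectation of $X_i$ given the past. For $a\ge\mu>0$,
\begin{equation}\label{eq:tail}
\PP\Big[\sum X_i\ge a\text{ and }\sum\mu_i\le\mu\Big]\le(e\mu/a)^{a/d}.
\end{equation}
This follows from the supermartingale $\exp(\sum(\theta X_i-(e^\theta-1)\mu_i)/d)$ with $e^\theta=a/\mu$. The bound is at most $n^{-2}$ if $a\ge8\mu+2d\Lambda$. Secondly, call a random set $R\subseteq V$ \emph{$p$-spread} if $\PP[S\subseteq R]\le p^{|S|}$ for all $S\subseteq V$. For such a set, a union bound gives
\begin{equation}\label{eq:spread}
\PP[|R\cap N[w]|\ge a]\le(e\sigma p/a)^a\qquad(w\in V,\ a>0).
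\end{equation}

\subsection*{The procedure}

Put $\delta=\eps^2/10$. Choose integer constants $C,M,r_0,r$ in this order, each sufficiently large in terms of $\eps$ and its predecessors. Set
\[
q=\lfloor\eps k\rfloor,\qquad Q=\lfloor q/(r_0+2)\rfloor,\qquad J=\lfloor t/r\rfloor,\qquad \gamma=\log^{-2}(\sigma/s).
\]
Then $q,Q,J=\Theta(k)$ and $J\le Q/2$. Also $t^{-2}\le\gamma=o(1)$ and $\gamma\sigma=\omega(s)$.

Give each vertex $v$ an infinite sequence of independent uniform \emph{samples} from $\CC$, and let $L(v)$ consist of the first $k$ distinct values. The first $2q$ samples are \emph{auxiliary}. The next $rJ$ samples form $J$ \emph{blocks} of length $r$.

At any time each vertex is \emph{waiting}, \emph{colored}, a \emph{hole} or \emph{retired}. Initially all are waiting, and a vertex that is no longer waiting is \emph{inserted}. Let $B$ be the set of retired vertices. They are colored at the very end, using a set $Y$ of pairs $(v,c)$ with $v\in B$ and $c\in L(v)$, called \emph{claims}. Both $B$ and $Y$ only grow.

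For any set $Y$ of pairs, let $Y(x)$ be the set of colors $c$ such that $(x,c)$ conflicts with a member of $Y$. When $Y$ is the set of claims, these colors are \emph{blocked} at $x$. The \emph{multiplicity} of $c$ at $x$ is the number of colored vertices whose present pair conflicts with $(x,c)$. An unblocked color of multiplicity $0$ is \emph{free}. To \emph{evict} a colored vertex is to turn it into a hole.

The procedure repeats the following. If there is no hole, the next waiting vertex, in an order fixed in Lemma \ref{lem:order}, becomes a hole. Otherwise let $x$ be the first hole. We call $x$ \emph{spent} if it has already had $Q$ visits or $q$ late rejections, as defined below. A spent hole is retired. This creates some claims, by a rule given in Section 3, and every colored vertex whose color becomes blocked is evicted. Such evictions are \emph{forced}.

If $x$ is not spent, it is \emph{visited}. Its $j$th visit is \emph{regular} if $j\le J$ and its first $j-1$ blocks contain at most $k-2q-r$ distinct colors. A visit has three steps and ends as soon as $x$ is colored.
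\begin{enumerate}
\item Read $r_0$ new auxiliary samples. If one of them is free, give $x$ that color.
\item If the visit is regular, let $\Phi$ be the set of free colors, cut down to its first $\lfloor\sigma/2\rfloor$ elements if it is larger. If the $j$th block has a sample in $\Phi$, give $x$ the first such sample.
\item Read new auxiliary samples, called \emph{proposals}, until one is accepted. The first proposal of the visit is accepted if it is unblocked and has multiplicity at most $1$. A later proposal is accepted if it is unblocked and has multiplicity at most $M$, and otherwise counts as a \emph{late rejection}. Give $x$ the accepted color and evict the vertices in conflict with it. Such evictions are \emph{ordinary}. If the total number of late rejections at $x$ reaches $q$, abandon the visit.
\end{enumerate}
A vertex reads at most $Q(r_0+2)+q\le2q$ auxiliary samples, and every color it receives is in its list. The partial coloring is always proper and uses no blocked color.

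We specify what is exposed. Call the lists \emph{long} if $k\ge\frac1{10}\log\sigma$, and \emph{short} otherwise. Auxiliary samples are exposed when read, and $L(x)$ is exposed when $x$ is retired. For long lists, the $j$th block of $x$ is exposed during its $j$th visit. For short lists we have $t\sim(1-3\eps)k$, so $2q+rJ+r\le k$ and the first $J$ visits are automatically regular. In this case Step 2 exposes only whether the block meets $\Phi$ and, if so, the position and value of its first sample in $\Phi$.

Let $T_w$ be the number of regular visits to vertices of $N[w]$. The procedure is halted as soon as one of the following conditions fails for some $w$.
\begin{itemize}
\item[(C1)] At most $\delta s$ colors are blocked at $w$.
\item[(C2)] There have been at most $\delta ts$ forced evictions in $N[w]$.
\item[(C3)] At most $\gamma\sigma$ vertices of $N[w]$ have had an irregular visit.
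\item[(C4)] $T_w\le3J\sigma$.
\end{itemize}
The rule for claims may also halt it. All counts below refer to the procedure with these halting rules. In particular,
\begin{equation}\label{eq:visits}
\text{each $N[w]$ has at most $2Q\gamma\sigma$ irregular visits, and at most $4J\sigma$ visits in all.}
\end{equation}
The next lemma is proved in Section 3, for any insertion order.

\begin{lemma}\label{lem:retire}
There is a rule for claims, depending only on what has been exposed, for which \whp{} the following hold: the rule never halts the procedure, (C1) and (C2) never fail, and at the end $G[B]$ has a proper coloring consisting of claims.
\end{lemma}

\subsection*{Comparison with a random walk}

The following lemma is the central estimate. It says that a visit is no worse than a move of the hole to at most one neighbor, in which each neighbor is chosen with probability at most $1/\sigma$, or $1/(\sigma+\rho)$ for a regular visit.

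\begin{lemma}\label{lem:step}
Condition on the history before a visit to $x$. Suppose that $x$ has at most $\sigma-b$ inserted neighbors, where $b\ge s$, and put $\rho=(1-\eps)rb$. Let $h:V\to[0,1/\eps]$, let $\Sigma$ be the sum of $h$ over these neighbors, and let $\Pi$ be the product of $1+h(u)$ over the vertices $u$ evicted in the visit. Then $\EE[\Pi]\le1+\Sigma/\sigma$. If the visit is regular, then $\EE[\Pi]\le1+\Sigma/(\sigma+\rho)$.
\end{lemma}

\begin{proof}
Let $f\sigma$ be the number of free colors at $x$. Let $\nu$ be the sum of the multiplicities minus the number of colors of positive multiplicity. The multiplicities sum to at most $\sigma-b$, so (C1) gives $f\sigma\ge b+\nu-\delta s$. Step 1 fails with probability $(1-f)^{r_0}$. In a regular visit, Step 2 then fails with probability at most
\[
\max\{(1-f)^r,(2/3)^r\}\le\frac1{1+rf}\le\frac{\sigma}{\sigma+\rho}.
\]

Suppose that Step 3 is reached. Acceptance of the first proposal contributes at most $\Sigma/\sigma$ to the expectation of $\Pi-1$. That proposal is rejected with probability at most $(\nu+\delta s)/\sigma\le f$. Each later proposal is rejected with probability at most $1/M+\delta s/\sigma\le2/M$. So, given that the first is rejected, each color is the accepted one with probability at most $2/\sigma$. At most $M$ vertices are evicted, and hence $\Pi-1$ is at most $(1+1/\eps)^M$ times the sum of $h$ over them. As $r_0\ge2(1+1/\eps)^M$, the expectation of $\Pi-1$ given that Step 3 is reached is at most $(1+r_0f)\Sigma/\sigma$. The lemma follows since $(1-f)^{r_0}(1+r_0f)\le1$.
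\end{proof}

Call a vertex \emph{worn} if it has had at least $Q/2$ ordinary evictions or $q$ late rejections, and \emph{hit} if it has had at least $\eps J$ forced evictions. A spent hole with fewer than $q$ late rejections has been evicted $Q$ times. Thus every spent or retired vertex is worn or hit.

\begin{lemma}\label{lem:worn}
The set of vertices that ever become worn is $e^{-Ck}$-spread.
\end{lemma}

\begin{proof}
Fix a nonempty $S\subseteq V$. Lemma \ref{lem:step}, with $h$ the indicator of one vertex, shows that a visit evicts each neighbor with probability at most $1/\sigma$. By \eqref{eq:visits} and \eqref{eq:tail}, the probability of at least $Q|S|/2$ ordinary evictions in $S$ is at most $(8eJ/Q)^{Q|S|/(2M)}$. The vertices of $S$ make at most $2q|S|$ proposals, so the probability of at least $q|S|$ late rejections in $S$ is at most $(4e/M)^{q|S|}$. Both bounds are at most $e^{-3Ck|S|}$, by the choices of $r$ and $M$. If all of $S$ is worn, then at least half of $S$ is worn for the same reason. This has probability at most $2^{|S|+1}e^{-3Ck|S|/2}\le e^{-Ck|S|}$.
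\end{proof}

For $w\in V$, $W\subseteq V$ and $\rho\ge2$, let $g=g_{w,W,\rho}$ be the solution of
\begin{equation}\label{eq:green}
g(x)=\mathbf 1_{N[w]}(x)+\frac1{\sigma+\rho}\sum_{u\in N(x)\cap W}g(u)\qquad(x\in V).
\end{equation}
Iterating \eqref{eq:green} expresses $g(x)$ as the expected time spent in $N[w]$ by a killed random walk from $x$. So $g$ is unique, nonnegative, increasing in $W$ and decreasing in $\rho$.

\begin{lemma}\label{lem:green}
Put $\Gamma=1+\sigma/\rho$.
\begin{itemize}
\item[(i)] We have $g\le\Gamma$. If a multiset $E$ of vertices has at most $p$ elements in every closed neighborhood, then $\sum_{x\in E}g(x)\le p\Gamma$.
\item[(ii)] We have $\sum_{v\notin W}g_{w,W\cup\{v\},\rho}(v)\le2\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Taking the maximum and the sum over $V$ in \eqref{eq:green} gives $g\le\Gamma$ and $\sum_Vg\le\sigma\Gamma$. Summing \eqref{eq:green} over $E$ then gives at most $p+p\sigma\Gamma/(\sigma+\rho)=p\Gamma$.

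The sum over $V$ also gives $\sum_Vg\le\sigma+\sum_Wg$, that is, $\sum_{v\notin W}g(v)\le\sigma$. For $v\notin W$ let $g'=g_{w,W\cup\{v\},\rho}$. Subtracting the equations for $g'$ and $g$ and taking the maximum yields $\max(g'-g)\le g'(v)/\rho$. Hence $g'(v)\le2g(v)$, which proves (ii).
\end{proof}

We now choose the insertion order. Put $a_i=(1-\eps)^i$ and $n_i=\lfloor a_in\rfloor$. Let $I\ge0$ be the largest integer with $a_I\sigma\ge t^2s$, or $I=0$ if there is none. Then $I\le\eps^{-1}\log(\sigma/s)$. For $1\le i\le I$, \emph{phase} $i$ consists of the insertions that reduce the number of waiting vertices from $n_{i-1}$ to $n_i$, together with the visits and retirements they cause. Phase $I+1$ is the rest of the procedure. Set
\[
b_i=(1-\eps)a_i\sigma\ \ (i\le I),\qquad b_{I+1}=s,\qquad \rho_i=(1-\eps)rb_i,\qquad \Gamma_i=1+\sigma/\rho_i .
\]
Let $W_v$ consist of $v$ and the vertices preceding it in the order.

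\begin{lemma}\label{lem:order}
There is an order of $V$ such that the following hold for all $w$.
\begin{itemize}
\item[(i)] In phase $i\le I$, the vertex $w$ has at most $\sigma-b_i$ inserted neighbors, and at most $(1+\eps)\eps a_{i-1}\sigma$ vertices of $N[w]$ get inserted.
\item[(ii)] The sum of $g_{w,W_v,\rho_{I+1}}(v)$ over the vertices $v$ inserted in phase $I+1$ is at most $2\delta ts\Gamma_{I+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
We show that a uniformly random order works \whp. Enlarge $N[w]$ to a set of exactly $\sigma$ vertices. The numbers of its vertices inserted during and after phase $i$ are hypergeometric, with means $(1+o(1))\eps a_{i-1}\sigma$ and $(1+o(1))a_i\sigma$. These means are $\Omega(t^2s)=\omega(\Lambda)$, so (i) follows from Chernoff's bound.

For (ii), put $n_*=\lfloor sn/\sigma\rfloor$, so that $1\le n_*\le n_I\le4t^2n_*$. Divide the summands by $\Gamma_{I+1}$, so that they lie in $[0,1]$. When $j$ vertices are waiting, the next summand has conditional expectation at most $2\rho_{I+1}/j$, by Lemma \ref{lem:green}(ii). For $n_*<j\le n_I$ these expectations total $O(s\log t)$. By \eqref{eq:tail} and $\Lambda\le ts$, the corresponding summands total at most $\delta ts$ with probability at least $1-n^{-2}$. The set of the last $n_*$ vertices is $(s/\sigma)$-spread, so by \eqref{eq:spread} it \whp{} has at most $\delta ts$ elements in every closed neighborhood. It then contributes at most $\delta ts$, by Lemma \ref{lem:green}(i) with $W=V$.
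\end{proof}

Fix such an order, and let $\mathcal A$ be the event that (C2) never fails.

\begin{lemma}\label{lem:load}
For every $w\in V$ and $\lambda>0$, the final value of $T_w$ satisfies
\[
\PP[\mathcal A\text{ and }T_w\ge\lambda J\sigma]\le\exp\big(s\log(\sigma/s)+3\eps ts-(1-2\eps)\lambda ts\big).
\]
\end{lemma}

\begin{proof}
Put $\alpha=(1-\eps)/\Gamma_{I+1}=(1-o(1))(1-\eps)^2rs/\sigma$ and $A_i=\alpha/(1-\alpha\Gamma_i)$. Then $A_{I+1}=\alpha/\eps$. For $i\le I$ we have $\alpha\Gamma_i\le\alpha+s/b_i=o(1)$, so $A_i=(1+o(1))\alpha$, uniformly in $i$. During phase $i$ let $h=A_i\,g_{w,W,\rho_i}$, where $W$ is the current set of inserted vertices. Then $h\le A_i\Gamma_i\le1/\eps$, and $h$ changes only at insertions, which occur when there is no hole. Consider
\[
\Psi=(1+\alpha)^{T_w}e^{-D}\prod_{x}(1+h(x)),
\]
where the product is over the holes that are not spent. The quantity $D$ starts at $0$. It increases by $h(x)$ when $x$ is inserted or suffers a forced eviction, and by $h(x)\rho_i/\sigma$ at an irregular visit to $x$ in phase $i$.

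We claim that $\Psi$ is a supermartingale. Insertions and retirements do not increase it. Consider a regular visit to $x$. By Lemma \ref{lem:step} with $b=b_i$ and by \eqref{eq:green}, the factor $1+h(x)$ is replaced by one of expectation at most $1+h(x)-A_i\mathbf 1_{N[w]}(x)$. If $x\in N[w]$, this saving pays for the new factor $1+\alpha$, because $\alpha(1+h(x))\le\alpha(1+A_i\Gamma_i)=A_i$. At an irregular visit the expectation is at most $1+(1+\rho_i/\sigma)h(x)\le(1+h(x))e^{h(x)\rho_i/\sigma}$. This proves the claim, and so at the end $\EE[(1+\alpha)^{T_w}e^{-D}]\le1$.

We bound $D$ on $\mathcal A$, using Lemma \ref{lem:green}(i) with $W=V$ and Lemma \ref{lem:order}. The insertions in the first $I$ phases contribute at most
\[
\sum_{i\le I}A_i(1+\eps)\eps a_{i-1}\sigma\,\Gamma_i\le(1+o(1))\Big(2rs+\frac{1+\eps}{1-\eps}\,s\log\frac\sigma s\Big).
\]
Those in the last phase contribute at most $2\delta ts/\eps$. Since always $h\le A_{I+1}g_{w,V,\rho_{I+1}}$, the forced evictions contribute at most $\delta ts/\eps$. By \eqref{eq:visits}, the irregular visits of phase $i$ contribute at most $A_i(\rho_i/\sigma)\Gamma_i\cdot2Q\gamma\sigma=O(\gamma ts)$, which is $o(ts)$ after summing over the phases. Using $\log(\sigma/s)\le t$ we get $D\le s\log(\sigma/s)+3\eps ts$. Finally $J\sigma\log(1+\alpha)\ge(1-2\eps)ts$, and the lemma follows from Markov's inequality.
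\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
The procedure is finite, as each vertex has at most $Q$ visits. If it is not halted, it ends with an $L$-coloring of $G-B$ that conflicts with no claim. By Lemma \ref{lem:retire}, it therefore suffices to show that \whp{} (C3) and (C4) hold at the end. That lemma also shows that $\mathcal A$ holds \whp. For $\lambda=3$ the bound in Lemma \ref{lem:load} is at most $n^{-3/2}$, by \eqref{eq:cons}. This settles (C4).

Suppose that $u$ has had an irregular visit. We claim that one of the following holds.
\begin{itemize}
\item[(a)] The blocks of $u$ contain more than $k-2q-r$ distinct colors.
\item[(b)] The first $\lfloor(1-3\eps)J\sigma\rfloor$ visits to neighbors of $u$ evict $u$ at least $(1-\eps)J$ times.
\item[(c)] The vertex $u$ is hit.
\item[(d)] $T_u\ge(1-4\eps)J\sigma$.
\end{itemize}
Indeed, if (a) fails then $u$ has been evicted at least $J$ times. If (b) and (c) also fail, then its neighbors have had more than $(1-3\eps)J\sigma$ visits. Only $o(J\sigma)$ of these are irregular, by \eqref{eq:visits}, so (d) holds.

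The expected number of distinct colors in the blocks of $u$ is at most $\sigma(1-(1-1/\sigma)^t)=(1-3\eps+o(1))k$. By the bounded differences inequality and independence, the vertices of type (a) form an $e^{-\Omega(k)}$-spread set. For (b), fix $S\subseteq V$. At each visit, apply Lemma \ref{lem:step} with $h=\eps$ on those $u\in S$ for which this visit is counted in (b), and $h=0$ elsewhere. If $X$ is the total number of counted evictions in $S$, this gives $\EE[(1+\eps)^X]\le\exp(\eps(1-3\eps)J|S|)$. Hence $\PP[X\ge(1-\eps)J|S|]\le e^{-\eps^2J|S|}$, and type (b) is also $e^{-\Omega(k)}$-spread. As $\gamma\ge t^{-2}$ and $k\gamma\sigma=\omega(\Lambda)$, it follows from \eqref{eq:spread} that \whp{} every $N[w]$ has at most $\gamma\sigma/4$ vertices of each of these two types.

On $\mathcal A$, every $N[w]$ has at most $\delta ts/(\eps J)=O(s)=o(\gamma\sigma)$ vertices of type (c). By Lemma \ref{lem:load} and \eqref{eq:hyp}, the probability that $\mathcal A$ holds and a given vertex has type (d) is at most $(\sigma/n)e^{-11\eps ts}=o(\gamma\sigma/n)$. So \whp{} the whole graph has at most $\gamma\sigma/4$ vertices of type (d). This settles (C3).
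\end{proof}

\section{Coloring the retired vertices}

Here we prove Lemma \ref{lem:retire}. The only estimate on the procedure that we need is Lemma \ref{lem:worn}. Let $G^4$ be the graph joining vertices at distance at most $4$ in $G$; its degrees are at most $\sigma^4$. We use the standard fact that an $n$-vertex graph with degrees at most $d$ has at most $n(ed)^{z-1}$ subtrees on $z$ vertices (see \cite{BFM}). For a fixed set $F$ of colors, $\EE\binom{|L(u)\cap F|}{j}\le\binom kj(|F|/\sigma)^j$, and hence
\begin{equation}\label{eq:mgf}
\EE\big[\theta^{|L(u)\cap F|}\big]\le(1+\theta|F|/\sigma)^k\qquad(\theta\ge1).
\end{equation}

\begin{lemma}\label{lem:static}
Let $0<y=y(n)\le\sigma$. Then \whp{} the following holds for all sets $Z\subseteq V$ that are connected in $G^4$, all $Y\subseteq Z\times\CC$, and all $S\subseteq Z$ such that $|Y(u)|\le y$ for each $u\in S$:
\[
\log(\sigma/y)\sum_{u\in S}|L(u)\cap Y(u)|\le(1+\eps)\Lambda+k|S|+(5|Z|+|Y|)\log\sigma .
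\]
\end{lemma}

\begin{proof}
By \eqref{eq:mgf} with $\theta=\sigma/y$, a given triple $(Z,Y,S)$ violates the inequality with probability at most $n^{-1-\eps}\sigma^{-5|Z|-|Y|}$. For $|Z|=z$ there are at most $n(e\sigma^4)^z$ choices of $Z$ and $2^z$ choices of $S$, and $\sum_Y\sigma^{-|Y|}\le e^z$. The total is at most $n^{-\eps}\sum_{z\ge1}(2e^2/\sigma)^z=o(1)$.
\end{proof}

Call $u$ \emph{poor} for a set $Y$ of pairs if $|L(u)\setminus Y(u)|\le4\eps k$. A \emph{trimming} of $L$ is a list assignment $L'$ with $L'(u)\subseteq L(u)$ and $|L'(u)|\ge(1-3\eps)k$.

\begin{lemma}\label{lem:recolor}
Let $x\in Z\subseteq V$ with $|Z|\le\eps^2k^2$, and let $L'$ be a trimming. Let $\psi$ be an $L'$-coloring of $G[Z]-x$ whose pairs belong to $Y$. If at most $(1-10\eps)k$ vertices of $Z$ are poor for $Y$, then $\psi$ extends to an $L'$-coloring of $G[Z]$ after recoloring at most $|Z|/(7\eps k)$ neighbors of $x$. No recoloring is needed if $x$ is not poor.
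\end{lemma}

\begin{proof}
If $u$ is not poor, then $|L'(u)\setminus Y(u)|>\eps k$. This gives the last assertion. In general, at least $7\eps k$ colors of $L'(x)$ conflict with $\psi$ at no poor vertex. One of these conflicts with $\psi$ at no more than $|Z|/(7\eps k)\le\eps k/7$ vertices. Give it to $x$, and recolor each of those vertices $u$ in turn from $L'(u)\setminus Y(u)$. Each has at most $\eps k/7$ new pairs to avoid.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:retire} for long lists]
Here $\ell\le\log\sigma\le10k$. Put $m=6\Lambda/(Ck)$ and $y=m/\eps$. By \eqref{eq:hyp}, \eqref{eq:cons} and the choice of $C$,
\[
m\le\eps^2k^2,\qquad y\le\delta s,\qquad \log(\sigma/y)\ge(1-o(1))\ell .
\]
A \emph{cluster} is a component of $G^4[B]$. The rule maintains an $L$-coloring $\psi$ of $G[B]$, and the claims are all pairs that have ever belonged to $\psi$. When $x$ is retired, let $Z$ be its cluster and $Y$ the set of existing claims on $Z$. Update $\psi$ by Lemma \ref{lem:recolor} with $L'=L$, or halt if the hypotheses of that lemma fail.

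By Lemma \ref{lem:worn}, the probability that some set of more than $m$ vertices is connected in $G^4$ and at least half worn is at most
\[
\sum_{z>m}n\big(2e\sigma^4e^{-Ck/2}\big)^z\le\sum_{z>m}ne^{-Ckz/3}=o(1).
\]
Assume that there is no such set, and that the conclusion of Lemma \ref{lem:static} holds. We prove by induction that the rule does not halt, and that each cluster $Z$ has at most $m$ vertices and carries at most $|Z|/\eps$ claims.

Consider the retirement of $x$, with $Z$ and $Y$ as above. The set $Z\setminus\{x\}$ is a union of old clusters, so $|Y|\le|Z|/\eps$. The previously retired neighbors of any vertex $u$ lie in one old cluster, so $|Y(u)|\le y$. A visit never assigns a blocked color, so each forced eviction of $u$ blocks a new color of $L(u)$. Thus every hit $u\in Z$ has $|L(u)\cap Y(u)|\ge\eps J$.

If $|Z|>m$, then $\Lambda=O(k|Z|)$ and at least half of $Z$ is hit. Lemma \ref{lem:static}, applied to the hit vertices, gives $\ell J|Z|=O(k|Z|)$. This is impossible since $\ell\to\infty$. So $|Z|\le m$. Now apply Lemma \ref{lem:static} to the set $S$ of poor vertices of $Z$:
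\[
(1-o(1))\ell(1-4\eps)k|S|\le(1+\eps)\Lambda+km+10(5+1/\eps)km\le(1+2\eps)\Lambda .
\]
By \eqref{eq:hyp} we get $|S|\le(1-10\eps)k$, so the rule does not halt. Every claim on $Z$ was made at the retirement of a vertex of $Z$. Such a retirement made one claim, and at most $|Z|/(7\eps k)$ more if that vertex was poor. Poor vertices stay poor, so $Z$ now carries at most $|Z|+k|Z|/(7\eps k)\le|Z|/\eps$ claims. This completes the induction, and (C1) follows from $y\le\delta s$.

It remains to check (C2). The claims within distance $2$ of $w$ lie on one cluster. They therefore form a set $Y$ of at most $y$ pairs, and there are at most $(\sigma^3+1)^y\le e^{31ky}$ possibilities for this set. The number of forced evictions in $N[w]$ is at most $\sum_{u\in N[w]}|L(u)\cap Y(u)|$. Take $\theta=e^{3/\delta}$ in \eqref{eq:mgf}. The probability that this sum exceeds $\delta\Lambda$ for some possible $Y$ is at most $e^{(31+\theta)ky}n^{-3}\le n^{-2}$, because $ky=6\Lambda/(C\eps)$. As $\Lambda\le ts$, we are done.
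\end{proof}

For short lists a retired vertex can afford to claim almost its whole list. We then need the following lemma. As in \cite{Cas,HK}, it is proved by a first moment argument for minimal non-colorable subgraphs. Put $\beta=e^{-2k}$. For short lists we have $t\le k$,
\begin{equation}\label{eq:short}
\Lambda\le(1-20\eps)k^2\log\sigma\le\log^3\sigma\qquad\text{and}\qquad \sigma^{4/5}\le\beta\sigma\le se^{-k}.
\end{equation}

\begin{lemma}\label{lem:sparse}
If the lists are short, then \whp{} every induced subgraph of $G$ of maximum degree at most $\beta\sigma$ is $L'$-colorable for every trimming $L'$.
\end{lemma}

\begin{proof}
Let $G[Z]$ be such a subgraph that is not $L'$-colorable, with $Z$ minimal, and put $z=|Z|$. Then $G[Z]$ is connected.

Suppose that $z\le3k$. Take $x\in Z$, and let $Y$ be the set of pairs of an $L'$-coloring of $G[Z]-x$. If the conclusion of Lemma \ref{lem:static} holds with $y=3k$, then the set $S$ of poor vertices of $Z$ satisfies
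\[
(1-o(1))(1-4\eps)k|S|\log\sigma\le(1+\eps)\Lambda+3k^2+18k\log\sigma .
\]
By \eqref{eq:short}, $|S|\le(1-10\eps)k$. Lemma \ref{lem:recolor} now colors $G[Z]$, a contradiction.

Suppose that $z>3k$. Consider the graph of conflicts among the pairs $(u,c)$ with $u\in Z$ and $c\in L'(u)$. By minimality, it has no isolated vertex, and some $z-1$ of its edges project onto a spanning tree of $G[Z]$. It has at least $0.97kz$ vertices, so these edges extend to a forest with $j=\lceil0.45kz\rceil$ further edges.

View each list as a random sequence of $k$ distinct colors, and describe each pair of the forest by its vertex and its position in that sequence. For a given forest on positions, expose the entries so that each has at most one earlier neighbor in the forest. Each entry is uniform on at least $\sigma/2$ colors, so all edges are conflicts with probability at most $(2/\sigma)^{z-1+j}$. With $d=\min\{z,\beta\sigma\}$, the expected number of such forests of conflicts is therefore at most
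\[
n(e\sigma k^2)^{z-1}\binom{\lfloor zdk^2\rfloor}{j}\Big(\frac2\sigma\Big)^{z-1+j}
\le n(2ek^2)^z\Big(\frac{14dk}{\sigma}\Big)^{j}
\le n\Big(\frac{28dk}{\sigma}\Big)^{0.45kz}.
\]
For $3k<z\le\Lambda$ the last base is $\sigma^{-1+o(1)}$, and the bound is at most $n^{-0.3}$ by \eqref{eq:short}. For $z>\Lambda$ the base is at most $28k\beta$, and the bound is at most $ne^{-2z}$. The sum over $z$ is $o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:retire} for short lists]
The rule halts if retiring $x$ would put more than $\beta\sigma$ retired vertices in some $N[w]$. Otherwise $x$ claims every color of $L(x)$ except the values of its previously exposed samples. There are at most $2q+J\le3\eps k$ such values. So by Lemma \ref{lem:sparse}, \whp{} $G[B]$ has a coloring consisting of claims. At most $k\beta\sigma\le\delta s$ colors are blocked at any vertex, so (C1) holds.

Just before $x$ is retired, each unexposed sample among its first $2q+rJ\le k$ is uniform on at least $\sigma/2$ colors. Given these samples, $L(x)$ is completed uniformly at random. Hence $x$ claims any given color, and so evicts any given neighbor, with conditional probability at most $3k/\sigma$. Over the whole procedure, the conditional probabilities of a forced eviction of a given vertex therefore sum to at most $3k\beta$.

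Given $L(x)$, the list of each neighbor conflicts with $L(x)$ independently, with probability at most $k^2/\sigma$. By \eqref{eq:tail}, \whp{} no vertex has more than $d=\log^4\sigma$ such neighbors. We may thus truncate the number of evictions at each retirement to $d$ when applying \eqref{eq:tail}. Note that $d\Lambda=o(\beta\sigma)$ by \eqref{eq:short}. Taking $\mu=3k\beta\sigma$ shows that \whp{} every $N[w]$ has at most $25k\beta\sigma\le\delta ts$ forced evictions, which gives (C2).

Now count only those forced evictions in $N[w]$ whose victim has suffered one before. When the bound just proved holds, their conditional expectations sum to at most $25k\beta\sigma\cdot3k\beta$. By \eqref{eq:tail}, \whp{} there are $o(\beta\sigma)$ of them, and so $o(\beta\sigma)$ hit vertices, in every $N[w]$. By Lemma \ref{lem:worn} and \eqref{eq:spread}, \whp{} every $N[w]$ has at most $\beta\sigma/2$ worn vertices. Every spent or retired vertex is worn or hit, so \whp{} the rule never halts.
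\end{proof}

\section{Color sets of size $\Theta(\sqrt{\log n})$}

In this range we have to take cliques of all sizes into account. Put $p_j=\binom{j}{k_0}/\binom{\sigma}{k_0}$, the probability that a random $k_0$-subset of $\CC$ lies in a given set of $j$ colors.

\begin{proposition}\label{prop:window}
Fix $\eta>0$. Suppose that $\Lambda=O(\sigma^2)$, $s\ge\eta\sigma$, $k\ge k_0+\eta\sigma$, and $np_j^{j+1}=O(\sigma)$ uniformly for $j\le\Delta$. Then \whp{} $G$ is $L$-colorable.
\end{proposition}

\begin{proof}
Let $T$ be an integer that is large in terms of $\eta$, and put $b=\lceil\sigma/T\rceil$. We expose the lists by \emph{tests}, each asking whether a previously untested color is in $L(v)$. By symmetry, the answers at each vertex may be read from a uniformly random binary sequence of length $\sigma$ with $k$ ones. These sequences are drawn independently in advance, and do not depend on which colors are tested. Let $U(v)$ be the current number of untested colors at $v$. The \emph{rank} of $v$ is $\lfloor U(v)/b\rfloor\in\{0,\dots,T\}$. A vertex is \emph{fixed} once it has had $b$ positive tests.

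A color is \emph{eligible} at an uncolored vertex $v$ if it is untested at $v$, it conflicts with the colors of at most $T$ neighbors, and each of these is unfixed and of higher rank than $v$. While there is an uncolored vertex $v$, we perform a \emph{search} at $v$: we repeatedly test a uniformly random eligible color until a test is positive. We then give $v$ that color and evict (uncolor) the neighbors in conflict with it. We halt if fewer than $b$ colors are eligible before some test. Each vertex has at most $b$ searches, so it suffices to show that \whp{} we do not halt. Note that always $U(v)\ge k-b>4b$. We prove that \whp{} the following hold for all $w$.
\begin{itemize}
\item[(a)] For each integer $j\ge0$, at most $j$ neighbors $v$ of $w$ ever have $U(v)\le j+4b$.
\item[(b)] At most $b$ neighbors of $w$ become fixed.
\end{itemize}
These are enough. By (a) with $j=U(w)-3b$, at most $U(w)-3b$ neighbors have rank at most that of $w$. At most $b$ colors conflict with more than $T$ neighbors. With (b), this leaves at least $b$ eligible colors at $w$.

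For (a) we may assume $j\le\Delta$. Put $k'=k-5b\ge k_0+\eta\sigma/2$. If $U(v)\le j+4b$ at some time, then the last $j$ positions of the sequence of $v$ contain at least $k'$ ones. This requires $j\ge\eta\sigma/2$, and has probability at most
\[
\binom{k}{5b}\binom{j}{k'}\Big/\binom{\sigma}{k'}\le\binom{\sigma}{5b}(1-\eta)^{\eta\sigma/2}p_j\le e^{-\eta^2\sigma/4}p_j .
\]
So (a) fails with probability at most $\sum_{\eta\sigma/2\le j\le\Delta}n2^\sigma(e^{-\eta^2\sigma/4}p_j)^{j+1}=o(1)$.

For (b), give each completed search a \emph{depth}. The depth is $0$ if it is the first search at its vertex, or if the rank of the vertex drops during the search. Otherwise it is one more than the depth of the search that last evicted the vertex. In the latter case the search ends at a higher rank than the evicting search did. So all depths are at most $T$. Each vertex has at most $T+1$ searches of depth $0$.

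Put $x_T=T^{-2}(T+1)^{-1}$, and choose constants $x_{T-1}>\dots>x_0>0$ in turn, each sufficiently small in terms of the previous one. Let $\mathcal E_i$ be the event that every $N(w)$ has at most $x_i\sigma^2$ searches of depth $i$. Then $\mathcal E_0$ always holds. Condition on the answer sequences. The depth of a search is determined before the color of its positive test is chosen. That color evicts at most $T$ vertices, and evicts each neighbor with probability at most $1/b$. On $\mathcal E_i$, the conditional expectations of the numbers of evictions in $N(w)$ by searches of depth $i$ thus sum to at most $Tx_i\sigma^2$. By \eqref{eq:tail} and $\Lambda=O(\sigma^2)$,
\[
\PP[\mathcal E_i\setminus\mathcal E_{i+1}]\le n(eTx_i/x_{i+1})^{x_{i+1}\sigma^2/T}=o(1).
\]
Hence \whp{} every $N(w)$ has at most $\sigma^2/T^2\le b^2$ completed searches, which gives (b).
\end{proof}

\section{Proofs of Theorems \ref{th:main} and \ref{th:explicit}}

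It remains to show that the hypotheses of the two propositions are essentially forced by $H(n,\Delta)$. For one clique and $s=1$, the threshold $\log n$ was found in \cite{CH}.

\begin{lemma}\label{lem:lower}
Suppose that $k_0\to\infty$, $k_0\le\Delta$, and $k_0/\sigma$ is bounded away from $1$. If $H(n,\Delta)$ is colorable from a random $(k_0,\CC)$-list assignment with probability bounded away from $0$, then
\begin{itemize}
\item[(i)] $np_j^{j+1}=O(j)$ uniformly for $j\le\Delta$, and $\Lambda\le(1+o(1))k_0^2\log(e\sigma/k_0)$;
\item[(ii)] if $\ell\to\infty$, then $\kappa_2\le(1+o(1))k_0$ and $\kappa_1\le(1+o(1))\phi(k_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
The graph $H(n,\Delta)$ contains at least $n/(4(j+1))$ disjoint copies of $K_{j+1}$. Each is independently non-colorable with probability at least $p_j^{j+1}$. This gives the first part of (i). The second part follows by taking $j=k_0$, since $p_{k_0}\ge(e\sigma/k_0)^{-k_0}$.

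Suppose that $\ell\to\infty$. The function $x^2\log(e\sigma/x)$ increases on $(0,\sigma]$, and for fixed $c>0$ its value at $c\kappa_2$ is $(c^2+o(1))\Lambda$. So (i) gives the bound on $\kappa_2$.

Write $\phi_0=\phi(k_0)$, and suppose that $\kappa_1\ge(1+3c)\phi_0$ along a subsequence, where $c>0$ is fixed. We pass to further subsequences as needed. If $s=\Omega(\sigma)$, then $\kappa_1=O(1+\Lambda/\sigma)=O(1)+o(\kappa_2)=o(k_0)$, a contradiction. So $s=o(\sigma)$, and in this case
\begin{equation}\label{eq:pDelta}
p_\Delta^{\Delta+1}\ge\Big(1-\frac{k_0}{\Delta+1}\Big)^{s(\Delta+1)}=e^{-(1+o(1))s\phi_0}.
\end{equation}
Let $X$ be the number of colors that occur in no list of a given copy of $K_{\Delta+1}$, and let $\mu=\EE[X]$. This copy is not colorable if $X\ge s$. The events that two given colors are missed are negatively correlated, so $\mathrm{Var}[X]\le\mu$. If $\mu\ge se^{c\phi_0}$, then Chebyshev's inequality gives $X\ge s$ \whp, a contradiction.

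So $\mu<se^{c\phi_0}$. Given that a particular set of $s$ colors is missed, the expected number of other missed colors is at most $\mu$. Hence $X\le s+2\mu$ with conditional probability at least $1/2$. Summing over all sets of $s$ colors gives
\[
\binom{s+\lfloor2\mu\rfloor}{s}\PP[X\ge s]\ge\frac12\binom\sigma s p_\Delta^{\Delta+1}.
\]
The first binomial coefficient is at most $(3e^{1+c\phi_0})^s$. By \eqref{eq:pDelta},
\[
\PP[X\ge s]\ge\exp\Big(s\log\frac\sigma s-(1+c+o(1))s\phi_0\Big)\ge\frac\Delta n\,e^{cs\phi_0}=\omega\Big(\frac\Delta n\Big).
\]
So \whp{} some component of $H(n,\Delta)$ is not colorable, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The hypothesis implies $\sigma>\Delta$. If $k>\Delta$, then $G$ can be colored greedily, so assume $k\le\Delta$. Longer lists only help, so we may take $k_0=\lfloor k/(1+\xi)\rfloor$. Then Lemma \ref{lem:lower} applies. By passing to subsequences we may assume that $\ell$ tends to infinity or is bounded above.

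Suppose that $\ell\to\infty$, and take $\eps$ small in terms of $\xi$. By convexity, $\phi((1-3\eps)k)\ge(1-3\eps)(1+\xi)\phi(k_0)$. So Lemma \ref{lem:lower}(ii) gives the hypotheses of Proposition \ref{prop:main}.

Suppose that $\ell$ is bounded above, that is, $\sigma^2=O(\Lambda)$. The second part of Lemma \ref{lem:lower}(i) gives $\Lambda=O(\sigma^2)$ and $k_0=\Omega(\sigma)$, so $k-k_0=\Omega(\sigma)$. If $s=o(\sigma)$ along a subsequence, then \eqref{eq:pDelta} and the case $j=\Delta$ of Lemma \ref{lem:lower}(i) give $\Lambda=O(s\sigma)=o(\sigma^2)$, which is false. So $s=\Omega(\sigma)$, and Proposition \ref{prop:window} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:explicit}]
The assumption $\sigma s=\omega(\Lambda)$ implies $\ell\to\infty$ and $\kappa_1,\kappa_2=o(\sigma)$. In (i) we may assume $k\le\Delta$. Then $k\ge(1+\xi)\max\{\kappa_1,\kappa_2\}$, and Proposition \ref{prop:main} applies with a small $\eps$, since $\phi(x)\ge x$.

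In (ii) we have $k\le\Delta$ and $k=o(\sigma)$, so $\phi(k)\sim k$. Suppose that along some subsequence $H(n,\Delta)$ is colorable with probability bounded away from $0$. Then Lemma \ref{lem:lower}(ii) with $k_0=k$ gives $\kappa\le(1+o(1))k$, contrary to $k\le(1-\xi)\kappa$.
\end{proof}

\end{document}
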